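\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{{\mathcal B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hm}{{\mathcal H}^1}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[A Short Proof of the Energy Gap for Folded Sheets]{A Short Proof of the Barron-Lipschitz Energy Gap for Folded Elastic Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{46E35, 49Q20, 68T07, 74K20}
\keywords{Barron space, Lavrentiev gap, depth separation, folding}

\begin{abstract}
Rezaei and Wojtowytsch showed that an annular sheet with one circular fold has strictly lower elastic energy, by a fixed amount, than any sheet described by an infinitely wide shallow ReLU network. We give a short and self-contained proof, which requires less of the parameters and raises the gap from $2\pi/49$ to $4\pi/35$. It combines the straightness of the folds of such networks with two elementary inequalities, one for functions on an interval and one for the length of a chord.
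\end{abstract}

\maketitle

\section{Introduction}

The infimum of a variational problem may depend on the regularity of the competitors, as has been known since the examples of Lavrentiev and Mani\`a \cite{Lav27, Man34}. When the competitors are neural networks, it may also depend on their architecture. The main result of Rezaei and Wojtowytsch on thin sheets \cite[Theorem 7]{RW26} exhibits an energy of bending, stretching and folding for which a composition of two Barron functions outperforms every single Barron function by at least $2\pi/49$. This is a variational counterpart to depth separation theorems in approximation theory \cite{ES16, Tel16}.

The only earlier proof we know of is the original one. It slices an annulus along rays and sorts the rays by the number and position of their folds. It then uses a case analysis of two one-dimensional functionals by Modica-Mortola estimates \cite[Lemma 8]{RW26}, monotonicity properties of quotients of inverse cosines \cite[Lemma 9]{RW26}, a covering argument on the circle \cite[Lemma 10]{RW26}, and a structure theorem obtained by blow-up analysis \cite[Theorem 2]{RW26}.

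From \cite{RW26} we keep the competitor, the radial slicing, and the underlying insight that a straight fold cannot stay near the middle of the annulus. However, we ask only one question about each ray: does it meet a fold before it reaches a given radius? This leads to three simplifications.

\begin{enumerate}
\item The rays which do not meet such a fold are all covered by one inequality, whatever happens further out. It follows from the Cauchy-Schwarz inequality (Lemma \ref{lemma interval}).

\item For the rays which do, we compare lengths of chords instead of angles (Lemma \ref{lemma chord}). Length is additive over distinct lines, so no covering argument is needed.

\item The structure of Barron functions is required only along almost every ray. We may therefore ignore a countable set of singular points instead of analyzing it (Lemma \ref{lemma structure}).
\end{enumerate}

The outcome is a lower bound for all values of the parameters, from which \cite[Theorem 7]{RW26} follows with a larger gap (Theorem \ref{theorem main}). No result of \cite{RW26} is used in the proof. The first-order functionals which are also studied in that article are not discussed here.

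\section{A brief review of Barron functions and slicing}

Let $\sigma(z) = \max\{z,0\}$. The Barron space $\B = \B(\R^d)$ consists of the functions
\begin{equation}\label{eq barron}
u(x) = \int_{\R^d\times\R}\sigma(w\cdot x+b)\dd\tau(w,b), \qquad \int_{\R^d\times \R}\big(|w|+|b|\big)\dd|\tau|<\infty,
\end{equation}
where $\tau$ is a signed Borel measure \cite{EMW22, EW22}. Such functions are evidently Lipschitz-continuous.

Throughout, $B_s$ is the open disk of radius $s$ around the origin, $\Hm$ is one-dimensional Hausdorff measure, and
\[
0<r<R, \qquad h = R-r, \qquad \Omega = \{x\in\R^2 : r<|x|<R\}, \qquad p(x) = x/|x|.
\]
The slices of a function $u$ and of a set $K\subseteq\Omega$ in a direction $\omega\in S^1$ are $u_\omega(s) = u(s\omega)$ and $K_\omega = \{s\in(r,R) : s\omega\in K\}$. We use three standard facts.

\begin{enumerate}
\item[(F1)] Every $K\subseteq\Omega$ satisfies $\Hm(p(K))\leq \Hm(K)/r$. Indeed, $p$ is $1/r$-Lipschitz on $\Omega$, since $|x-y|^2 = (|x|-|y|)^2 + |x|\,|y|\,|p(x)-p(y)|^2$.

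\item[(F2)] If $K\subseteq\Omega$ is relatively closed and $\Hm(K)<\infty$, then $K_\omega$ is finite for almost every $\omega$. This follows from Eilenberg's inequality $\int_{S^1}\#K_\omega\dd\Hm(\omega)\leq \Hm(K)/r$, which is (F1) counted with multiplicity \cite[Theorem 1.1]{EH21}.

\item[(F3)] If $U\subseteq\Omega$ is open and $u\in H^2(U)$ is continuous, then for almost every $\omega$ we have $u_\omega\in H^2(U_\omega)$, with $u_\omega'(s) = \omega\cdot\nabla u(s\omega)$ and $u_\omega''(s) = \omega\cdot D^2u(s\omega)\,\omega$ for almost every $s\in U_\omega$. This is the restriction of Sobolev functions to lines \cite[Section 4.9]{EG15}, applied in polar coordinates.
\end{enumerate}

Apart from Lipschitz continuity, the lower bound uses just one property of Barron functions: their folds are entire lines.

\begin{lemma}\label{lemma structure}
Let $u\in\B(\R^2)$, and let $K\subseteq\Omega$ be relatively closed with $\Hm(K)<\infty$ and $u\in H^2(\Omega\setminus K)$. Then there is an at most countable, possibly empty family of distinct lines $L_i$ such that $\Gamma = \Omega\cap\bigcup_iL_i$ is contained in $K$ and
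\[
u_\omega\in H^2\big((r,R)\setminus\Gamma_\omega\big)\qquad\text{for almost every }\omega\in S^1.
\]
\end{lemma}

This is a slice-wise substitute for \cite[Theorem 2]{RW26}, and its short proof is given in Appendix \ref{appendix structure}. The decomposition of the representing measure used there goes back to E and Wojtowytsch \cite{EW22}. The passage to a measure on unoriented lines, whose atoms are the folds, appears in McCarty's work on piecewise linear functions \cite{McC23}, which builds on \cite{OWSS20}.

\section{Straight and circular folds in graph surfaces}

\subsection{Model and Main Result}

In the model of \cite{RW26}, a sheet is the graph of a function $u\in H^1(\Omega)\cap H^2(\Omega\setminus K)$ which may fold along a closed set $K$. Given $\lambda,\mu>0$ and the target metric $g = e_r\otimes e_r$, where $e_r = p(x)$, its energy is
\[
E(u,K) = \int_{\Omega\setminus K}\|D^2u\|^2\dd x + \mu\int_\Omega\|\nabla u\otimes\nabla u-g\|^2\dd x + \lambda\,\Hm(K)
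\]
if $u\in H_0^1(\Omega)$, and $+\infty$ otherwise. Here $\|\cdot\|$ is the Frobenius norm. The three terms measure bending, stretching and folding. The class $\G(\Omega)$ consists of those pairs for which $K$ is relatively closed in $\Omega$, $\Hm(K)<\infty$, and $\nabla u$ is a special function of bounded variation.

The competitor from \cite{RW26} is the distance from $\partial\Omega$, folded along the middle circle. With $m = (r+R)/2$, it can be written as $(u_1\circ u_2, S)$, where
\[
u_1(s) = \sigma(s-r)-2\,\sigma(s-m), \qquad u_2(x) = |x| = \frac12\int_{S^1}\sigma(w\cdot x)\dd\Hm(w), \qquad S = \partial B_m.
\]
These formulas show that $u_1$ and $u_2$ are Barron functions.

\begin{theorem}\label{theorem main}
Let $u\in\B(\R^2)$, and let $K$ be closed in $\Omega$ or in $\R^2$ with $u\in H^2(\Omega\setminus K)$.
\begin{enumerate}
\item For all $0<r<R$, all $\lambda,\mu>0$ and all $\theta\in[1/2,1]$, we have
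\begin{equation}\label{eq lower bound}
E(u,K)\geq 2\pi\min\left\{\frac{\lambda r}{\sqrt\theta},\ (2\theta-1)^2A\right\}, \qquad\text{where}\quad A = \min\left\{\frac rh,\ \mu rh\right\}.
\end{equation}

\item If
\begin{equation}\label{eq hypotheses}
\lambda r\geq1, \qquad \log\frac Rr+\frac{\lambda h}2\leq\frac17, \qquad \mu rh\geq\lambda r+8,
\end{equation}
then
\[
\inf_{\G(\Omega)}E\leq E(u_1\circ u_2,S)\leq 2\pi\left(\lambda r+\frac17\right) < 2\pi\left(\lambda r+\frac15\right)\leq E(u,K).
\]

\item The conditions \eqref{eq hypotheses} hold whenever
\begin{equation}\label{eq RW lambda}
R<\exp(1/7)\,r, \qquad \frac{2R\,\big(1+\log(R/r)\big)}{4r^2-rR-R^2}\leq\lambda<\frac92\,\frac{1/7-\log(R/r)}{(1-r/R)(2r+R)}
\end{equation}
and, with $e_{min} = 1+\log(R/r)+\lambda m$,
\begin{equation}\label{eq RW mu}
\mu\geq\max\left\{\frac{16\,e_{min}}{9rh},\ \frac{30}{rh}\left(e_{min}-\frac{\lambda r^2}R\right)\right\}.
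\end{equation}
\end{enumerate}
\end{theorem}

The hypotheses of \cite[Theorem 7]{RW26} are \eqref{eq RW lambda}, \eqref{eq RW mu} and four further lower bounds on $\mu$. As $\frac15-\frac17 = \frac2{35}>\frac1{49}$, the second and third claims yield its conclusion
\[
\inf_{\G(\Omega)}E+\frac{2\pi}{49}\leq E(u_1\circ u_2,S)+\frac{2\pi}{49}<E(u,K)
\]
on the whole range of parameters.

For specific parameters, \eqref{eq lower bound} gives more. In the example $r=14$, $R=15$, $\lambda=0.1$, $\mu=40$ of \cite{RW26}, the competitor has energy below $2\pi\cdot1.52$, while $\theta = 27/40$ gives $E(u,K)\geq2\pi\cdot1.70$. The relative gap thus exceeds $11\%$, compared with the earlier estimate of about $1.3\%$.

Each of the two entries in \eqref{eq lower bound} comes from one lemma. The first bounds the elastic energy of a slice whose innermost fold comes too late.

\begin{lemma}\label{lemma interval}
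Let $\theta\in[1/2,1]$ and $I = (r,r+\theta h)$. If $f:[r,R]\to\R$ is Lipschitz-continuous, $f(r) = f(R)$ and $f\in H^2(I)$, then
\[
h\int_I|f''|^2\dd s+\frac1h\int_r^R\big((f')^2-1\big)^2\dd s\geq(2\theta-1)^2.
\]
\end{lemma}

The second shows that a straight fold spends a definite fraction of its length in the outer part of the annulus.

\begin{lemma}\label{lemma chord}
For every line $L\subseteq\R^2$ and every $\theta\in[0,1]$,
\[
\Hm\big(L\cap\Omega\cap B_{r+\theta h}\big)\leq\sqrt\theta\;\Hm(L\cap\Omega).
\]
\end{lemma}

We prove the two lemmas first and then combine them.

\subsection{Auxiliary Lemma: Slices without an early fold}

\begin{proof}[Proof of Lemma \ref{lemma interval}]
The function $v = f'$ is continuous on $I$ and satisfies $\int_r^Rv\dd s = 0$.

{\bf Case 1: $v(s_0) = 0$ for some $s_0\in I$.} By the Cauchy-Schwarz inequality, $v(s)^2\leq|s-s_0|\int_I|v'|^2$ for $s\in I$. Integration gives the Poincar\'e inequality $2\int_Iv^2\leq h^2\int_I|v'|^2$. The expression in the lemma is therefore at least
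\[
\frac1h\int_I\big(2v^2+(v^2-1)^2\big)\dd s = \frac1h\int_I\big(1+v^4\big)\dd s\geq\theta\geq(2\theta-1)^2.
\]

{\bf Case 2: $v$ has no zero in $I$.} Replacing $f$ by $-f$ if necessary, we may assume that $v>0$ on $I$. Since $v$ has integral zero and $\big||v|-1\big|\leq|v^2-1|$, we obtain
\[
(2\theta-1)h = \int_I(1-v)\dd s+\int_{r+\theta h}^R(-v-1)\dd s\leq\int_r^R\big||v|-1\big|\dd s\leq\left(h\int_r^R(v^2-1)^2\dd s\right)^{1/2}.
\]
Now square and divide by $h^2$.
\end{proof}

\subsection{Auxiliary Lemma: Lengths of chords}

\begin{proof}[Proof of Lemma \ref{lemma chord}]
Let $d$ be the distance of $L$ from the origin, $c = \max\{d,r\}$ and $\rho = r+\theta h$. If $c\geq\rho$, the left-hand side vanishes. Otherwise, set $t_s = \sqrt{s^2-d^2}$ for $s\geq c$. By Pythagoras' theorem, the two lengths in the lemma are $2(t_\rho-t_c)$ and $2(t_R-t_c)$. Their quotient is at most $1$, so it does not decrease when the same non-negative number is added to numerator and denominator. Hence
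\[
\left(\frac{t_\rho-t_c}{t_R-t_c}\right)^2\leq\frac{t_\rho-t_c}{t_R-t_c}\cdot\frac{t_\rho+t_c}{t_R+t_c} = \frac{\rho^2-c^2}{R^2-c^2}\leq\frac{\rho-c}{R-c}\leq\frac{\rho-r}{R-r} = \theta.\qedhere
\]
\end{proof}

\subsection{Proof of Main Result}

\begin{proof}[Proof of Theorem \ref{theorem main}]
{\bf First claim.} We may assume that $K\subseteq\Omega$ and $E(u,K)<\infty$. Then $\Hm(K)<\infty$, and the continuous function $u\in H_0^1(\Omega)$ vanishes on $\partial\Omega$. Take $\Gamma\subseteq K$ from Lemma \ref{lemma structure} and consider the set of directions with an early fold,
\[
N = p\big(\Gamma\cap B_{r+\theta h}\big)\subseteq S^1.
\]
It is a countable union of compact sets and thus measurable. Distinct lines share at most one point, so we can sum Lemma \ref{lemma chord} over the lines in $\Gamma$. Together with (F1), this bounds the folding energy:
\begin{equation}\label{eq folding}
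\lambda\,\Hm(K)\geq\lambda\,\Hm(\Gamma)\geq\frac\lambda{\sqrt\theta}\,\Hm\big(\Gamma\cap B_{r+\theta h}\big)\geq\frac{\lambda r}{\sqrt\theta}\,\Hm(N).
\end{equation}

If $\omega\notin N$, then $\Gamma_\omega$ does not meet $I = (r,r+\theta h)$. By Lemma \ref{lemma structure}, we can thus apply Lemma \ref{lemma interval} to $u_\omega$ for almost every such $\omega$. We integrate in polar coordinates, using (F2), (F3) and the inequality $\|M\|\geq|\omega\cdot M\omega|$ for matrices $M$. Since $r\geq Ah$ and $\mu r\geq A/h$, we find that
\begin{align*}
E(u,K)-\lambda\,\Hm(K)&\geq\int_{S^1\setminus N}\left(r\int_I|u_\omega''|^2\dd s+\mu r\int_r^R\big((u_\omega')^2-1\big)^2\dd s\right)\dd\Hm(\omega)\\
&\geq(2\theta-1)^2A\,\big(2\pi-\Hm(N)\big).
\end{align*}
Adding \eqref{eq folding} proves \eqref{eq lower bound}.

{\bf Second claim.} The function $u_1\circ u_2$ vanishes on $\partial\Omega$. Its gradient in $\Omega$ is $e_r$ inside $S$ and $-e_r$ outside, so $(u_1\circ u_2,S)\in\G(\Omega)$ and the stretching term is zero. Away from $S$, its Hessian has norm $1/|x|$. Therefore
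\[
E(u_1\circ u_2,S) = 2\pi\left(\log\frac Rr+\lambda r+\frac{\lambda h}2\right)\leq2\pi\left(\lambda r+\frac17\right).
\]

For the lower bound, note that $\log(R/r)\geq h/R$ and $\lambda h\geq\lambda r\,h/R$. The second condition in \eqref{eq hypotheses} thus gives $R/h\geq7+\frac72\lambda r$, that is, $r/h\geq6+\frac72\lambda r$. With the other two conditions, we conclude that
\[
A\geq\lambda r+8.
\]
Let $T = \lambda r+\frac15$ and $z = \lambda r/T\in[5/6,1)$, and choose $\theta = z^2$. The first entry of the minimum in \eqref{eq lower bound} then equals $T$. Since $1/T = 5(1-z)$, the second entry satisfies
\[
\frac{(2\theta-1)^2A}T\geq(2z^2-1)^2\,(40-39z) =: q(z).
\]
On $[5/6,1]$, the polynomial $q$ is a product of positive affine functions, so $\log q$ is concave. As $q(5/6) = 245/216>1$ and $q(1) = 1$, we have $q\geq1$ on this interval. Hence $E(u,K)\geq2\pi T$.

{\bf Third claim.} From $R/r<\exp(1/7)<7/6$ we get $0<4r^2-rR-R^2<2r^2$, so the lower bound on $\lambda$ implies that $\lambda r>1$. The upper bound on $\lambda$ can be rewritten as
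\[
\log\frac Rr+\frac{2(2r+R)}{9R}\,\lambda h<\frac17, \qquad\text{and here}\quad\frac{2(2r+R)}{9R}>\frac{38}{63}>\frac12.
\]
Finally, $e_{min}\geq1+\lambda r$, so \eqref{eq RW mu} gives both $\mu rh\geq\frac{16}9\lambda r$ and $\mu rh\geq30$. Averaging these with weights $\frac9{16}$ and $\frac7{16}$ yields $\mu rh\geq\lambda r+13$.
\end{proof}

\appendix
\section{On the folds of Barron functions}\label{appendix structure}

\begin{proof}[Proof of Lemma \ref{lemma structure}]
{\bf Step 1. A formula for the jump in slope.} Write $u$ as in \eqref{eq barron}. Let $\nu$ be the push-forward of the measure $|w|\,\tau$ on $\{w\neq0\}$ under the map $(w,b)\mapsto\{x : w\cdot x+b = 0\}$. This is a finite signed Borel measure on the space of unoriented lines in $\R^2$. Denote by $n_L$ a unit normal to the line $L$ and by $P_x$ the set of lines through $x$. For $a,z\in\R$ and $t>0$, we have
\[
\frac{\sigma(z+ta)+\sigma(z-ta)-2\sigma(z)}t = \sigma\left(|a|-\frac{|z|}t\right)\in\big[0,|a|\big].
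\]
As $t\searrow0$, this tends to $|a|$ if $z = 0$ and to $0$ otherwise. By dominated convergence, for all $x\in\R^2$ and $\omega\in S^1$,
\begin{equation}\label{eq jump}
J(x,\omega) := \lim_{t\searrow0}\frac{u(x+t\omega)+u(x-t\omega)-2u(x)}t = \int_{P_x}|n_L\cdot\omega|\dd\nu(L).
\end{equation}

{\bf Step 2. Most rays see only the atoms.} Decompose $\nu = \nu_0+\sum_ic_i\,\delta_{L_i}$, where $\nu_0$ has no atoms, the lines $L_i$ are distinct and at most countably many, and $c_i\neq0$. For $x\neq y$, the set $P_x\cap P_y$ consists of one line and is thus $|\nu_0|$-null. As $|\nu_0|$ is finite, there are at most countably many $x$ with $|\nu_0|(P_x)>0$. Let $Z$ be the countable set formed by these points and all points in which two of the lines $L_i$ meet. For $x\notin Z$, formula \eqref{eq jump} shows that $J(x,\omega) = c_i\,|n_{L_i}\cdot\omega|$ if $x\in L_i$, and that $J(x,\omega) = 0$ if $x$ lies on none of the lines.

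Let $\Gamma$ be the union of the sets $L_i\cap\Omega$ over all $i$ with $0\notin L_i$. For all but countably many $\omega$, the ray $\{s\omega : s>0\}$ avoids $Z$ and is parallel to no $L_i$. In particular, it misses those $L_i$ which pass through the origin. For such $\omega$,
\begin{equation}\label{eq kinks}
\Gamma_\omega = \{s\in(r,R) : J(s\omega,\omega)\neq0\}.
\end{equation}

{\bf Step 3. Comparison with $K$.} By (F2) and (F3), for almost every $\omega$ the identity \eqref{eq kinks} holds, $K_\omega$ is finite, and $u_\omega\in H^2((r,R)\setminus K_\omega)$. For these directions, $u_\omega'$ is piecewise $H^1$, and $J(s\omega,\omega) = u_\omega'(s+)-u_\omega'(s-)$ for all $s\in(r,R)$. So $\Gamma_\omega$ is precisely the jump set of $u_\omega'$. It follows that $\Gamma_\omega\subseteq K_\omega$. Since $u_\omega'$ is continuous across the finitely many points of $K_\omega\setminus\Gamma_\omega$, it also follows that $u_\omega\in H^2((r,R)\setminus\Gamma_\omega)$.

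These directions are dense in $S^1$, and $p$ maps every line which avoids the origin homeomorphically onto an open half circle. Hence $K$ contains a dense subset of each of the sets $L_i\cap\Omega$ which make up $\Gamma$. As $K$ is relatively closed, $\Gamma\subseteq K$.
\end{proof}

\begin{thebibliography}{OWSS20}

\bibitem[EG15]{EG15}
L.~C. Evans and R.~F. Gariepy.
\newblock {\em Measure theory and fine properties of functions}.
\newblock CRC Press, revised edition, 2015.

\bibitem[EH21]{EH21}
B.~Esmayli and P.~Haj{\l}asz.
\newblock The coarea inequality.
\newblock {\em Ann. Fenn. Math.}, 46:965--991, 2021.

\bibitem[EMW22]{EMW22}
W.~E, C.~Ma, and L.~Wu.
\newblock The Barron space and the flow-induced function spaces for neural network models.
\newblock {\em Constr. Approx.}, 55:369--406, 2022.

\bibitem[ES16]{ES16}
R.~Eldan and O.~Shamir.
\newblock The power of depth for feedforward neural networks.
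\newblock In {\em Conference on Learning Theory}, 2016.

\bibitem[EW22]{EW22}
W.~E and S.~Wojtowytsch.
\newblock Representation formulas and pointwise properties for Barron functions.
\newblock {\em Calc. Var. Partial Differential Equations}, 61, 2022. arXiv:2006.05982.

\bibitem[Lav27]{Lav27}
M.~Lavrentieff.
\newblock Sur quelques probl\`emes du calcul des variations.
\newblock {\em Ann. Mat. Pura Appl.}, 4:7--28, 1927.

\bibitem[Man34]{Man34}
B.~Mani\`a.
\newblock Sopra un esempio di Lavrentieff.
\newblock {\em Boll. Un. Mat. Ital.}, 13:147--153, 1934.

\bibitem[McC23]{McC23}
S.~McCarty.
\newblock Piecewise linear functions representable with infinite width shallow ReLU neural networks.
\newblock arXiv:2307.14373, 2023.

\bibitem[OWSS20]{OWSS20}
G.~Ongie, R.~Willett, D.~Soudry, and N.~Srebro.
\newblock A function space view of bounded norm infinite width ReLU nets: The multivariate case.
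\newblock In {\em International Conference on Learning Representations}, 2020.

\bibitem[RW26]{RW26}
N.~Rezaei and S.~Wojtowytsch.
\newblock The Barron-Lipschitz energy gap and depth separation phenomena in scientific machine learning.
\newblock arXiv:2607.25905, 2026.

\bibitem[Tel16]{Tel16}
M.~Telgarsky.
\newblock Benefits of depth in neural networks.
\newblock In {\em Conference on Learning Theory}, 2016.

\end{thebibliography}

\end{document}
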